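\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Faithfulness of flop functors for\\ cotangent bundles of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Exam}[Thm]{Example}
\def\C{{\mathbf C}}
\def\g{{\mathfrak g}}
\def\z{{\mathfrak z}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\sB{{\mathsf B}}
\def\sP{{\mathsf P}}
\def\Br{\mathrm{Br}}
\def\IC{\mathrm{IC}}
\def\Inv{\mathrm{Inv}}
\def\Hom{\mathrm{Hom}}
\def\Gr{\mathrm{Gr}}

\begin{document}
\maketitle

Let $G$ be a connected complex simple algebraic group and $L$ a Levi
subgroup. Denote by $\cP(L)$ the finite set of parabolic subgroups with
Levi factor $L$, and by $X_P \cong G/P$ the variety of conjugates of $P$.
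The elements of $\cP(L)$ label the chambers of a real hyperplane
arrangement in the centre $\z$ of $\mathrm{Lie}(L)$. Every projective
symplectic resolution of the affinization of $T^*X_P$ is of the form
$T^*X_Q$ with $Q \in \cP(L)$, and these resolutions are joined by
stratified Mukai flops, which correspond to walls of the arrangement
([Na], Corollary 3.4).

To each wall one can attach an equivalence of derived categories of
coherent sheaves
$$ D^b(T^*X_P) \to D^b(T^*X_Q), $$
which we call a flop functor. These functors satisfy the relations of the
fundamental groupoid $\cG_L$ of the complement $\z^{reg}$ of the
complexified arrangement. The faithfulness problem asks whether they
satisfy any other relation. In this paper we show that they do not, for
every $G$ and every $L$.

The answer is known when $L$ is a torus, so that $X_P$ is a full flag
variety. The braid group action is then that of Khovanov--Thomas [K-T] and
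Bezrukavnikov--Riche [B-R]. It was observed in [K-T] that faithfulness in
type $A$ follows, by restriction to a surface, from the theorems of
Khovanov--Seidel [K-S] and Seidel--Thomas [S-T]. Brav and Thomas [B-T]
treated the surfaces of type $ADE$, and Jensen [Je] proved faithfulness for
Rouquier complexes in all finite types. The problem has also been solved
for flops with one-dimensional fibres: by Donovan and Segal [D-S] for
deformations of type $A$ surfaces, and by Hirano and Wemyss [H-W] for the
threefold flop functors of [D-W]. For partial flag varieties of type $A$,
equivalences and braid relations were constructed in [C-K-L] and [C-K]. To
our knowledge, faithfulness was open for partial flag varieties, even in
type $A$. Restriction to a surface is not available here. For instance, if
$G = SL_n$ and the blocks of $L$ have pairwise different sizes, then every
wall is a flop whose non-trivial fibres have dimension at least two.
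\vspace{0.2cm}

Our main result (Theorem 3.5) is the following. {\em Let $g : P \to Q$ be
a morphism of $\cG_L$ and let $\Phi_g : D^b(T^*X_P) \to D^b(T^*X_Q)$ be the
corresponding composite of flop functors and their inverses. If $\Phi_g$
takes the skyscraper sheaves of the points of the zero section to shifts
of skyscraper sheaves, then $g$ is an identity morphism.} In particular,
with $W_L := N_G(L)/L$, the group $\pi_1(\z^{reg}/W_L)$ embeds in the group
of autoequivalences of $D^b(T^*X_P)$ (Corollary 3.6). We also prove
faithfulness for the Radon transforms between the constructible derived
categories of the $X_P$ (Theorem 3.3).
\vspace{0.2cm}

The proof has three steps. In Section 1 we map $\cG_L$ to the braid group
$\Br$ of $G$. We show that a morphism starting at $P$ is trivial if its
image lies in the parabolic subgroup $\Br_I$ determined by $P$. Section 2
contains the main point (Theorem 2.4): a braid which fixes, up to shift, the
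intersection complexes pulled back from $X_P$ to the full flag variety must
lie in $\Br_I$. The hypothesis says that certain summands are absent from
the minimal Rouquier complex of the braid, and we compare this with the
Garside structure of $\Br$. The use of the Garside structure comes from
[B-T], and the use of the subregular cell comes from [Je]. In Section 3 we
define the flop functors as the associated graded of Radon transforms for
the Hodge filtration, as Cautis, Dodd and Kamnitzer [C-D-K] did for
Grassmannians. A relation among flop functors then lifts to a relation
among Radon transforms, to which the first two steps apply.

We do not determine the relations in the larger group which one obtains by
adjoining tensor products with line bundles.
\vspace{0.3cm}

{\bf Preliminaries}

We fix notation and state the known results that will be used. Morphisms of
groupoids are composed from left to right, and kernels act on the right.
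All actions are understood up to isomorphism of functors.
\vspace{0.2cm}

(P.1) {\em Deligne groupoids}: Consider a finite arrangement of real linear
hyperplanes whose chambers are simplicial cones. A chamber $C'$ is
{\em between} $C$ and $C''$ if no hyperplane separates $C'$ from both of
them. The Deligne groupoid $\cG$ has the chambers as objects. It is
generated by arrows $[C,C'] : C \to C'$, with relations
$$ [C,C'][C',C''] = [C,C''] \quad \text{for $C'$ between $C$ and $C''$.} $$
It is the fundamental groupoid of the complexified complement, with one
base point in each chamber [De].

A product of generators is called {\em positive}. We write $g \preceq h$ if
$h = gp$ with $p$ positive. The number of hyperplanes separating $C$ from
$C'$ extends to an additive function $\ell$ on $\cG$. For a wall $s$ of
$C$, let $c_s$ be the generator which goes from $C$ to the chamber adjacent
along $s$. Every positive morphism is a product of such crossings. Two
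distinct walls $s, t$ of $C$ meet in a face of codimension two. Let
$c_{st}$ be the generator which goes from $C$ to the chamber separated from
$C$ by exactly the hyperplanes containing this face. Then
$c_s, c_t \preceq c_{st}$.

Two morphisms with the same source have a common lower bound. Indeed, the
relations show that the loops $z_C := [C,-C][-C,C]$ commute with all
generators and that $[C,C']^{-1}z_C$ is positive. Hence
$z_C^{-N} \preceq g$ for any $g$ with source $C$ and $N \gg 0$.
\vspace{0.2cm}

(P.2) {\em The braid group}: Let $(W,S)$ be the Weyl group of $G$, with
root system $\Sigma$. For $J \subset S$ we use the notation $W_J$,
$\Sigma_J$, and $w_J$ for the longest element of $W_J$. Let $\Br$ be the
braid group, $\sigma_w$ the positive lift of $w \in W$, and $\Br_J$ the
subgroup generated by the $\sigma_s$ with $s \in J$. Put
$\Delta_J := \sigma_{w_J}$ and $\Delta := \Delta_S$. For the reflection
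arrangement of $W$, the morphisms starting at the dominant chamber are
identified with the elements of $\Br$. Then $c_s$ and $c_{st}$ become
$\sigma_s$ and $\Delta_{\{s,t\}}$. We need the following facts ([B-S], [De]).

(a) The order $\preceq$ on $\Br$ is a lattice order. The least upper bound
of the $\sigma_s$, $s \in J$, is $\Delta_J$.

(b) For $k \geq 0$, the positive braids $\preceq \Delta^k$ are the products
of $k$ elements of the form $\sigma_w$. Moreover $\sigma_u \preceq \sigma_w$
if and only if $\Inv(u) \subset \Inv(w)$, where
$\Inv(w) := \Sigma^+ \cap w\Sigma^-$.

(c) Conjugation by $\Delta$ permutes the $\sigma_s$. So right multiplication
by $\Delta$, like every left multiplication, is an automorphism of the order.

(d) Two positive words for the same braid involve the same set of letters.
Every element of $\Br_J$ is $\preceq \Delta_J^k$ for $k \gg 0$.
\vspace{0.2cm}

(P.3) {\em Soergel modules and Rouquier complexes}: Let $A$ be the symmetric
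algebra of the complex reflection representation, with generators in degree
two. Let $\sB_x$ ($x \in W$) be the self-dual indecomposable Soergel
bimodules, so that $\sB_s = A \otimes_{A^s} A(1)$. If $x = s_1 \cdots s_r$
is reduced, then $\sB_x$ is a summand of $\sB_{s_1} \cdots \sB_{s_r}$.
Here and below we omit $\otimes_A$. Put $M_x := \C \otimes_A \sB_x$, and let
$\cM$ be the category of finite direct sums of graded right modules
$M_x(k)$. By [So], the $M_x$ are indecomposable, also as ungraded modules, and
\begin{equation}\label{hom}
\Hom(M_x, M_y(k)) = 0 \ \ (k<0), \qquad \Hom(M_x,M_y) = \delta_{xy}\C.
\end{equation}
If $xs<x$, then $M_x\sB_s \cong M_x(1) \oplus M_x(-1)$. If $xs>x$, then
$M_x\sB_s$ is a direct sum of unshifted modules $M_y$ with $ys<y$.

The Rouquier complexes
$$ F_s = [\sB_s \to A(1)], \qquad F_s^{-1} = [A(-1) \to \sB_s], $$
with $\sB_s$ in degree $0$, are mutually inverse and satisfy the braid
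relations up to homotopy [Ro]. They define $F_\beta$ for all
$\beta \in \Br$. We use two facts from [E-W], \S 6.

(a) If $xs<x$, then $M_xF_s^{\pm 1} \simeq M_x(\mp 1)$.

(b) For $w \in W_J$, each of $F_{\sigma_w}^{\pm 1}$ is homotopy equivalent to
a complex whose term of degree $i$ is a sum of bimodules $\sB_y(i)$ with
$y \in W_J$. This is [E-W], Theorem 6.9, together with its dual.

Let $\Lambda \subset W$ be the set of elements having only one reduced
expression. By [Lu], \S 3, $\Lambda \setminus \{e\}$ is a two-sided cell.
It contains $S$, so it is the cell next to $\{e\}$ in the cell order. Hence:

(c) If $x \notin \Lambda$, then no shift of an $M_y$ with $y \in \Lambda$ is
a summand of $M_x\sB_s$.
\vspace{0.2cm}

(P.4) {\em Intertwining functors}: Write $D_c(Z)$ for the bounded
constructible derived category of a variety $Z$. For a flag variety $X'$,
the convolution of $K \in D_c(Z \times X')$ and $K' \in D_c(X' \times X'')$ is
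$$ K * K' := Rp_{13*}(p_{12}^*K \otimes p_{23}^*K')[-\dim X']. $$
Let $X = G/B$ be the full flag variety and $j_w : O_w \to X \times X$ the
orbit of pairs in relative position $w$. The kernels
$T_{\sigma_w} := j_{w!}\C[\dim O_w]$ are invertible, with inverses
$j_{w^{-1}*}\C[\dim O_w]$. They extend to kernels $T_\beta$
($\beta \in \Br$) with $T_\beta * T_{\beta'} \cong T_{\beta\beta'}$ (cf. [Ro]).

Let $B^-$ be opposite to $B$, and let $\IC_x$ be the intersection complex of
the closure of $B^-xB/B$. For $I \subset S$ put
$$ W^I := \{x \in W;\ xs>x \text{ for all } s \in I\}. $$
If $x \in W^I$, then $\IC_x$ is a pull-back from the flag variety of
type $I$, and $\IC_x * T_{\sigma_s} \cong \IC_x[-1]$ for $s \in I$.

Let $\Gamma$ be the Riemann--Hilbert correspondence followed by derived
global sections. We regard it as a functor to the derived category of
$\g$-modules with trivial generalized central character, where
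$\g = \mathrm{Lie}(G)$. The modules $\Gamma(\IC_x)$ are the simple objects
of the principal block $\cO_0$ of category $\cO$ for $B^-$. Let $\sP_x$ be
their projective covers, and let $\theta_s$ be the wall-crossing functors.
They are exact and preserve $\cO_0$.

(a) The functor $\Gamma$ takes convolution with $T_{\sigma_s}$ and with
$T_{\sigma_s^{-1}}$ to the mutually inverse functors
$[\theta_s \to \mathrm{Id}]$ and $[\mathrm{Id} \to \theta_s]$ ([B-B], [B-G]).

(b) Soergel's functor identifies $D^b(\cO_0)$ with the bounded homotopy
category of ungraded Soergel modules. It takes $\sP_x$ to $M_x$, and
$[\theta_s \to \mathrm{Id}]$ to the tensor product with $F_s$ ([So], [Ro]).

\section{}
The following lemma will be used twice. It is a form of the polygon
property of Eriksson [Er].

\begin{Lem}
Let $\cG$ be as in (P.1), and let $\Omega$ be a set of morphisms with a
fixed source. Assume:

(i) if $g \preceq h$ and $h \in \Omega$, then $g \in \Omega$;

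(ii) if $gc_s, gc_t \in \Omega$ with $s \neq t$, then $gc_{st} \in \Omega$.

\noindent
If $\gamma \in \Omega$ and $\gamma c_s \notin \Omega$ for all walls $s$ of
the target of $\gamma$, then $\Omega = \{h;\ h \preceq \gamma\}$.
\end{Lem}

{\em Proof}. Since common lower bounds exist, it is enough to prove the
following claim: if $g \preceq \gamma$ and $g \preceq h \in \Omega$, then
$h \preceq \gamma$. We use induction on $N = \ell(g^{-1}\gamma)$, for all
$h$ at once.

We may assume $h \neq g$. Then $gc_t \preceq h$ for some $t$, and
$gc_t \in \Omega$. The assumption on $\gamma$ gives $N>0$, so
$gc_s \preceq \gamma$ for some $s$. If $s=t$, apply the induction hypothesis
to $gc_s$. If $s \neq t$, then $gc_s \preceq gc_{st} \in \Omega$, and the
induction hypothesis for $gc_s$ gives $gc_{st} \preceq \gamma$. Therefore
$gc_t \preceq \gamma$, and the induction hypothesis for $gc_t$ gives
$h \preceq \gamma$. Q.E.D.
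\vspace{0.2cm}

Fix a maximal torus of $L$ and a Borel subgroup $B_L$ of $L$ containing it.
For $P \in \cP(L)$ with unipotent radical $U_P$, the group $B_P := B_LU_P$
is a Borel subgroup of $G$. Let $I(P) \subset S$ be the type of $P$. When
the roots are labelled by means of $B_P$, the root system of $L$ is
$\Sigma_{I(P)}$.

The roots of $G$ which are not roots of $L$ define an arrangement in the
real form of $\z$. The chamber of $P$ is the face of the Weyl chamber of
$B_P$ on which the simple roots in $I(P)$ vanish. Thus it is simplicial,
and its walls are indexed by $S \setminus I(P)$. Let $\cG_L$ be the Deligne
groupoid of this arrangement.

Let $w(P,Q) \in W$ be the relative position of $B_P$ and $B_Q$. Its length
is the number of roots of $U_P$ which are not roots of $U_Q$. We have
$w(P,Q)w(Q,Q') = w(P,Q')$, and the lengths add if $Q$ is between $P$ and
$Q'$. So there is a functor
$$ \iota : \cG_L \to \Br, \qquad [P,Q] \mapsto \sigma_{w(P,Q)}. $$
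Its values are known as ribbons. The next statement is close to the
description of normalizers of parabolic subgroups in [Pa]. We give a direct
proof.

\begin{Prop}
Let $g$ be a morphism of $\cG_L$ with source $P$. If
$\iota(g) \in \Br_{I(P)}$, then $g$ is the identity of $P$.
\end{Prop}

{\em Proof}. We first show that, for distinct walls $s,t$ of any
$Q \in \cP(L)$, the braid $\iota(c_{st})$ is the least upper bound of
$\iota(c_s)$ and $\iota(c_t)$. Put $J = I(Q)$. The elements of $W$
underlying $\iota(c_s)$, $\iota(c_t)$, $\iota(c_{st})$ have inversion sets
$$ \Sigma^+_{J \cup \{s\}} \setminus \Sigma_J, \qquad
\Sigma^+_{J \cup \{t\}} \setminus \Sigma_J, \qquad
\Sigma^+_{J \cup \{s,t\}} \setminus \Sigma_J. $$
By (P.2), the least upper bound is some $\sigma_u$, where $\Inv(u)$ contains
the first two sets and is contained in the third. The third set consists of
the roots of the nilradical of a parabolic subalgebra of the Levi subalgebra
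of type $J \cup \{s,t\}$. Grade this nilradical by the sum of the
coefficients of the simple roots $s$ and $t$. It is generated by its part of
degree one, whose roots belong to the first two sets. A root which is a sum
of two elements of $\Inv(u)$ lies in $\Inv(u)$. Hence $\Inv(u)$ equals the
third set.

Now put $I = I(P)$ and choose $k \geq 0$ with $\iota(g) \preceq \Delta_I^k$.
Let $\Omega$ be the set of morphisms $h$ with source $P$ and
$\iota(h) \preceq \Delta_I^k$. By what we have just shown, $\Omega$
satisfies (i) and (ii) of Lemma 1.1. It contains the identity. It contains
no $c_s$, by (P.2)(d), because $\iota(c_s)$ involves the letter
$s \notin I$. Lemma 1.1 now shows that $g^{-1}$ is positive.

Suppose that $g^{-1}$ is not an identity. Its last crossing enters $P$
through a wall $s \notin I$, so the positive braid $\iota(g^{-1})$ involves
the letter $s$. But $\iota(g^{-1}) \in \Br_I$ is $\preceq \Delta_I^{k'}$ for
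some $k'$. This contradicts (P.2)(d). Q.E.D.

\section{}
Let $\bar\cM$ be the quotient of $\cM$ by the morphisms which factor through
sums of modules $M_x(k)$ with $x \notin \Lambda$. It is a Krull--Schmidt
category with indecomposable objects $M_x(k)$, $x \in \Lambda$, and
\eqref{hom} holds for them. By (P.3)(c), the Soergel bimodules act on
$\bar\cM$. Hence $\Br$ acts on the bounded homotopy category
$\cC := K^b(\bar\cM)$.

For $x \in \Lambda \setminus \{e\}$ there is exactly one $s \in S$ with
$xs<x$. We call it the {\em colour} of $x$. The element $e$ has no colour.
In $\bar\cM$ the multiplication rule becomes
\begin{equation}\label{rule}
M_x\sB_s \cong
\begin{cases}
M_x(1) \oplus M_x(-1) & \text{if $x$ has colour $s$,} \\
\text{a sum of unshifted $M_y$ of colour $s$} & \text{otherwise.}
\end{cases}
\end{equation}

A {\em piece} is an object $E = M_x(k)[-i]$ of $\cC$ with $x \in \Lambda$.
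Its colour is that of $x$, and its {\em level} is $i-k$. The pieces of a
complex are the indecomposable summands of its terms, each placed in its
degree. A complex is an iterated extension of its pieces. It is the direct
sum of a contractible complex and a {\em minimal} complex, in which no
component of the differential between indecomposable summands is an
isomorphism. The minimal complex is determined up to isomorphism by the
object of $\cC$.

Let $\cC^{\leq m}$ consist of the objects whose minimal complex has only
pieces of level $\leq m$. It is closed under extensions. Let $E$ be a piece
of level $l$. By (P.3)(a) and \eqref{rule} we have:
\vspace{0.1cm}

(A) if $E$ has colour $s$, then $EF_s^{\pm 1} \cong E(\mp 1)$, which has
level $l \pm 1$;

(B) otherwise, all pieces of $EF_s^{\pm 1}$ have level $l$.
\vspace{0.1cm}

\noindent
In particular,
\begin{equation}\label{bounds}
\cC^{\leq m}F_s^{-1} \subset \cC^{\leq m}, \qquad
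\cC^{\leq m}F_s \subset \cC^{\leq m+1}.
\end{equation}

\begin{Lem}
An object $Y$ lies in $\cC^{\leq m}$ if and only if $\Hom(Y,E) = 0$ for all
pieces $E$ of level $>m$.
\end{Lem}

{\em Proof}. By \eqref{hom}, there is no non-zero map from a piece to a piece
of higher level. This proves the ``only if'' part.

Conversely, let $Y$ be a minimal complex whose highest level is $l>m$. Among
its pieces of level $l$, choose $E = M_x(k)[-i]$ with $i$ least. A non-zero
component $M_y(k') \to M_x(k)$ of the differential would have $k' \leq k-1$,
by minimality and \eqref{hom}. Its source would then be a piece of level
$i-1-k' \geq l$ in degree $i-1$, and there is no such piece. So the
projection $Y \to E$ is a chain map. It is not null-homotopic, since the
differential of $Y$ lies in the radical of $\bar\cM$. Q.E.D.

\begin{Lem}
Let $J \subset S$ and $Y \in \cC^{\leq m}$. If $YF_s \in \cC^{\leq m}$ for
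all $s \in J$, then $YF_{\Delta_J} \in \cC^{\leq m}$.
\end{Lem}

{\em Proof}. Let $E = M_x(k)[-i]$ be a piece of level $l$. We first describe
the minimal complex of $EF_{\Delta_J}^{-1}$.

For a reduced expression $y = s_1 \cdots s_r$ in $W_J$ with $r \geq 1$, the
module $M_x\sB_y$ is a summand of $M_x\sB_{s_1} \cdots \sB_{s_r}$.
Consecutive letters are different. So, by \eqref{rule}, only the first factor
can produce a shift, and it does so only if $x$ has colour $s_1$. All
resulting summands have colour $s_r \in J$. Together with (P.3)(b), this
gives two conclusions. If $E$ has no colour in $J$, then all pieces of
$EF_{\Delta_J}^{-1}$ have level $l$. If $E$ has colour $s \in J$, then they
all have colour in $J$ and level $\geq l-1$.

In the second case, write $\Delta_J^{-1}$ as $\sigma_s^{-1}$ followed by
inverses of generators. Then (A) and \eqref{bounds} give
$EF_{\Delta_J}^{-1} \in \cC^{\leq l-1}$. So all pieces have level exactly
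$l-1$.

Next, let $E'$ be a piece of level $m$ and colour $s \in J$. Then $E'F_s$ is
a piece of level $m+1$, and
$$ \Hom(Y,E') = \Hom(YF_s, E'F_s) = 0. $$
Thus $Y$ has no non-zero map to a piece of level $>m$, or to a piece of level
$m$ with colour in $J$. If $E$ has level $>m$, then every piece of
$EF_{\Delta_J}^{-1}$ is of one of these two kinds. Therefore
$$ \Hom(YF_{\Delta_J},E) = \Hom(Y,EF_{\Delta_J}^{-1}) = 0, $$
and Lemma 2.1 applies. Q.E.D.
\vspace{0.2cm}

The next proposition reads off the Garside supremum of a braid from its
Rouquier complex. Results of this kind are proved in [B-T] and [Je] for
positive braids, and in [L-Q] for type $ADE$. We need it for all braids and
all types.

\begin{Prop}
For $m \geq 0$ and $\beta \in \Br$, we have $M_eF_\beta \in \cC^{\leq m}$ if
and only if $\beta \preceq \Delta^{m+1}$.
\end{Prop}

{\em Proof}. Put $\Omega_m := \{\beta;\ M_eF_\beta \in \cC^{\leq m}\}$. By
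\eqref{bounds} and Lemma 2.2, it satisfies (i) and (ii) of Lemma 1.1.

By (B), $M_eF_s \in \cC^{\leq 0}$ for all $s$. So $\Delta \in \Omega_0$ by
Lemma 2.2. The same lemma and \eqref{bounds} give
$\cC^{\leq m}F_\Delta \subset \cC^{\leq m+1}$. Hence
$\Delta^{m+1} \in \Omega_m$.

By (A) and induction on $r \geq 1$, the object $M_eF_s^r$ is represented by a
complex
$$ M_s(1-r) \to M_s(3-r) \to \cdots \to M_s(r-1) \to M_e(r) $$
which starts in degree $0$. It is minimal, because its terms are pairwise
non-isomorphic. Its first piece has level $r-1$. Thus
$\sigma_s^{m+2} \notin \Omega_m$. For any $t \in S$ there is $s \in S$ with
$$ \Delta^{m+1}\sigma_t = \sigma_s\Delta^{m+1} \succeq \sigma_s^{m+2}. $$
So $\Delta^{m+1}\sigma_t \notin \Omega_m$, and the assertion follows from
Lemma 1.1. Q.E.D.

\begin{Thm}
Let $I \subset S$ and $\beta \in \Br$. Then $\beta \in \Br_I$ if and only if,
for every $x \in W^I$, the complex $\IC_x * T_\beta$ is isomorphic to a shift
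of $\IC_x$.
\end{Thm}

{\em Proof}. The braids with the latter property form a subgroup $H$, and
$\Br_I \subset H$ by (P.4). We prove the opposite inclusion in three steps.
\vspace{0.1cm}

(1) {\em If $\beta \in H$, then the minimal complex of $M_eF_\beta$ in $\cC$
has no piece with colour in $S \setminus I$.}

Let $x \in W^I$ with $x \neq e$, and put $V := \Gamma(\IC_x)$. Let $\Theta$
be the autoequivalence of $D^b(\cO_0)$ obtained from a word for $\beta$ and
the functors in (P.4)(a). The cohomology modules of $\Theta V$ can be
computed in the category of all modules with trivial generalized central
character. By (P.4)(a), they consist of one copy of $V$. So $\Theta V$ is a
shift of $V$ in $D^b(\cO_0)$. As $\Hom^*(\sP_e,V) = 0$, we get
$$ \Hom^*(\Theta\sP_e, V) = 0. $$
Hence $\sP_x$ does not occur in the minimal complex of projectives
representing $\Theta\sP_e$.

By (P.4)(b), this complex corresponds to the minimal complex of $M_eF_\beta$
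over $\cM$, with the grading forgotten. Indeed, the latter remains minimal,
since the components of its differential have positive degree. So no shift
of $M_x$ occurs in it. Finally, every $x \in \Lambda$ with colour in
$S \setminus I$ belongs to $W^I \setminus \{e\}$. This proves (1).
\vspace{0.1cm}

(2) {\em If $\beta \in H$, $k \geq 1$ and $\beta \preceq \Delta^k$, then
$\beta\sigma_t \preceq \Delta^k$ for all $t \in S \setminus I$.}

By Proposition 2.3, $M_eF_\beta \in \cC^{\leq k-1}$. By (1), none of its
pieces has colour $t$. So (B) gives $M_eF_\beta F_t \in \cC^{\leq k-1}$, and
we apply Proposition 2.3 again.
\vspace{0.1cm}

(3) {\em Let $a,b$ be positive braids with $a \wedge b = 1$ and
$a^{-1}b \in H$. Then $b \in \Br_I$.}

Here $\wedge$ is the greatest lower bound. Removing a last letter $\sigma_t$
with $t \in I$ from $b$ preserves the hypotheses. So we may assume that no
positive word for $b$ ends with a letter of $I$, and we have to show $b=1$.

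Suppose $b \neq 1$. Let $k \geq 1$ be least with $b \preceq \Delta^k$, and
write $b = \sigma_{w_1} \cdots \sigma_{w_k}$. Put $\beta := a^{-1}b$. By
(P.2)(c),
$$ \beta \preceq a^{-1}\Delta^k \preceq \Delta^k. $$
For $t \in I$ we have $w_kt>w_k$. So $b\sigma_t \preceq \Delta^k$ by
(P.2)(b), and in the same way $\beta\sigma_t \preceq \Delta^k$. For
$t \notin I$ the last inequality holds by (2). Taking the least upper bound
over all $t \in S$, we obtain $\beta\Delta \preceq \Delta^k$, that is,
$b \preceq a\Delta^{k-1}$. Therefore
$$ b \preceq a\Delta^{k-1} \wedge b\Delta^{k-1}
= (a \wedge b)\Delta^{k-1} = \Delta^{k-1}. $$
This contradicts the choice of $k$ if $k>1$, and it contradicts $b \neq 1$ if
$k=1$. This proves (3).
\vspace{0.1cm}

Now let $\beta \in H$. Put $a := (1 \wedge \beta)^{-1}$ and $b := a\beta$.
Then $a \wedge b = 1$, so $a$ and $b$ are positive. Applying (3) to
$\beta = a^{-1}b$ and to $\beta^{-1} = b^{-1}a$, we get $a,b \in \Br_I$.
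Q.E.D.

\section{}
For $P,Q \in \cP(L)$, let $j : O_{PQ} \to X_P \times X_Q$ be the $G$-orbit of
$(P,Q)$. Since $P \cap Q = L(U_P \cap U_Q)$, the projection
$O_{PQ} \to X_P$ is a bundle of affine spaces, whose dimension is the length
of $w(P,Q)$. Thus $O_{PQ}$ is simply connected and $j$ is an affine morphism.
It follows that
$$ K_{PQ} := j_!\C[\dim O_{PQ}], \qquad K'_{PQ} := j_*\C[\dim O_{PQ}] $$
are perverse sheaves. They are the kernels of the {\em Radon transforms}.
The kernel $K_{PP}$ lives on the diagonal and is the unit for convolution.
Let $\pi_P : X \to X_P$ be the projection. We use the same letter for its
product with the identity map of a variety $Z$.

\begin{Lem}
For $N \in D_c(Z \times X_P)$ we have
$$ \pi_Q^*(N * K_{PQ}) \cong \pi_P^*N * T_{\iota[P,Q]}, \qquad
\pi_Q^*(N * K'_{PQ}) \cong \pi_P^*N * T_{\iota[Q,P]^{-1}}. $$
\end{Lem}

{\em Proof}. Let $w = w(P,Q)$ have length $d$, and let $p,q$ be the
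projections of $O_{PQ}$. Convolution with $K_{PQ}$ is $Rq_!p^*[d]$. The pair
$(X_P \times X_Q, O_{PQ})$ is locally a product over $X_P$, so convolution
with $K'_{PQ}$ is $Rq_*p^*[d]$. The same descriptions hold for $O_w$. Now
$$ O_w = G/B_L(U_P \cap U_Q) = G \times^{P \cap Q} (Q/B_Q)
= O_{PQ} \times_{X_Q} X. $$
Both formulas follow by base change along the smooth map $\pi_Q$. Q.E.D.
\vspace{0.2cm}

The invertibility in the next proposition is known (cf. [Ya]).

\begin{Prop}
We have $K_{PQ} * K'_{QP} \cong K_{PP}$ and $K'_{QP} * K_{PQ} \cong K_{QQ}$.
If $Q$ is between $P$ and $Q'$, then $K_{PQ} * K_{QQ'} \cong K_{PQ'}$.
\end{Prop}

{\em Proof}. By Lemma 3.1 and (P.4), the two sides of each formula become
isomorphic after pull-back to $X$ in the second variable. Up to a shift, this
pull-back is conservative, exact for the perverse $t$-structure and fully
faithful on perverse sheaves, because the projection is smooth and surjective
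with connected fibres. The right hand sides are perverse, so the formulas
follow. Q.E.D.
\vspace{0.2cm}

Thus $[P,Q] \mapsto K_{PQ}$ extends to all morphisms $g : P \to Q$ of
$\cG_L$. We obtain kernels $K_g$ with $K_g * K_h \cong K_{gh}$.

\begin{Thm}
Let $g : P \to Q$ be a morphism of $\cG_L$ with $X_P = X_Q$. Assume that
convolution with $K_g$ takes the intersection complex of each $B^-$-orbit
closure in $X_P$ to a shift of itself. Then $P=Q$ and $g$ is the identity.
\end{Thm}

{\em Proof}. Put $I = I(P) = I(Q)$. For $x \in W^I$ we have
$\IC_x = \pi_P^*N$, where $N$ is a shift of one of the complexes in the
statement. By Lemma 3.1,
$$ \IC_x * T_{\iota(g)} \cong \pi_Q^*(N * K_g), $$
which is a shift of $\IC_x$. Theorem 2.4 gives $\iota(g) \in \Br_I$, and we
conclude by Proposition 1.2. Q.E.D.
\vspace{0.2cm}

We now pass to coherent sheaves, using the formalism of [La] and [C-D-K].
Let $\mathcal{D}_\hbar$ be the Rees algebra of the sheaf of differential
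operators with its order filtration. A {\em filtered kernel} on
$X_P \times X_Q$ is an object $\tilde K$ of the bounded derived category of
quasi-coherent graded left $\mathcal{D}_\hbar$-modules whose gradings are
bounded below. Filtered kernels are convolved by derived tensor product and
direct image. Setting $\hbar = 1$ gives the convolution of
$\mathcal{D}$-modules. For regular holonomic kernels which are constructible
along the $G$-orbits, this corresponds to the convolution of (P.4), since the
tensor product is non-characteristic.

Setting $\hbar = 0$, in the derived sense, gives a $\C^*$-equivariant complex
on $T^*X_P \times T^*X_Q$. Pull it back by the antipodal map of the second
factor, tensor it with $\omega_{X_Q}$, and call the result $\Gr\,\tilde K$.
Then $\Gr$ takes convolution to the convolution of Fourier--Mukai kernels,
and the unit kernel to the structure sheaf of the diagonal (loc.\ cit.).

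The perverse sheaves $K_{PQ}$ and $K'_{PQ}$ underlie mixed Hodge modules
[Sa]. Let $\tilde K_{PQ}$ and $\tilde K'_{PQ}$ be the Rees modules of their
Hodge filtrations. The coherent sheaves $\Gr\,\tilde K_{PQ}$ and
$\Gr\,\tilde K'_{PQ}$ are supported on the fibre product of the moment maps
$$ T^*X_P \times_{\g^*} T^*X_Q, $$
which is proper over both factors. For adjacent $P$ and $Q$, the {\em flop
functor} is the Fourier--Mukai functor with kernel $\Gr\,\tilde K_{PQ}$. For
Grassmannians it is the equivalence of [C-K-L], up to inversion and line
bundles [C-D-K].

\begin{Prop}
The isomorphisms of Proposition 3.2 hold for the filtered kernels, up to a
shift of the grading. Hence each $g : P \to Q$ in $\cG_L$ determines a
filtered kernel $\tilde K_g$, up to such a shift, and an equivalence
$$ \Phi_g : D^b(T^*X_P) \to D^b(T^*X_Q) $$
with kernel $\Gr\,\tilde K_g$. We have $\Phi_{gh} \cong \Phi_h \circ \Phi_g$.
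\end{Prop}

{\em Proof}. Each left hand side in Proposition 3.2 is the convolution of two
mixed Hodge modules. Locally over the middle flag variety, their tensor
product is an external product of Hodge modules on the three factors, the
middle one being constant. It is therefore computed by the tensor product of
Rees modules. Projective direct images of mixed Hodge modules are strict
([Sa], Theorem 2.14). So the cohomology of the convolution of the Rees
modules consists of the Rees modules of the cohomology of the convolution.

By Proposition 3.2, the convolution is a single mixed Hodge module $N$. Its
perverse sheaf is $j_!\C[\dim O]$ for a simply connected orbit $O$, with
inclusion $j$. Then $N \cong j_!j^*N$, and $j^*N$ is a variation of rank one
on $O$, hence a Tate twist of the constant one. A Tate twist only shifts the
grading of the Rees module. This proves the first assertion.

The rest follows by applying $\Gr$. The kernel $\Gr\,\tilde K_g$ is bounded
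and coherent, and it is supported on $T^*X_P \times_{\g^*} T^*X_Q$, because
these properties are preserved by convolution. Q.E.D.

\begin{Thm}
Let $g : P \to Q$ be a morphism of $\cG_L$. Assume that, for each point $x$
of the zero section of $T^*X_P$, the object $\Phi_g(\cO_x)$ is a shift of the
structure sheaf of a point. Then $P = Q$ and $g$ is the identity.

In particular, two morphisms $g,h : P \to Q$ with $\Phi_g \cong \Phi_h$ are
equal.
\end{Thm}

{\em Proof}. Put $\mathcal{K} := \Gr\,\tilde K_g$, and let $p$ be the
projection to $T^*X_P$. A $\C^*$-stable open subset of $T^*X_P$ which
contains the zero section is the whole space. We use this twice. First, the
support of $\mathcal{K}$ is proper over $T^*X_P$ and has one-point fibres
over the zero section. So it is finite over $T^*X_P$. Secondly, the derived
fibres of $Rp_*\mathcal{K}$ along the zero section are one-dimensional. So
$Rp_*\mathcal{K}$ is a shift of a line bundle. It follows that $\mathcal{K}$
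has only one cohomology sheaf, say in degree $i$. This sheaf is a line bundle
on a subvariety $Z$ which $p$ maps isomorphically onto $T^*X_P$.

Consider the long exact sequence for multiplication by $\hbar$ on
$\tilde K_g$. It shows that $\hbar$ is surjective on
$\mathcal{H}^{i'}(\tilde K_g)$ for $i' \neq i$, and injective on
$\mathcal{H}^i(\tilde K_g)$. The gradings are bounded below, so
$\mathcal{H}^{i'}(\tilde K_g) = 0$ for $i' \neq i$. Thus $K_g$ corresponds,
up to a shift, to a single $\mathcal{D}$-module $N$. Up to the antipodal map,
the characteristic cycle of $N$ is $Z$, with multiplicity one.

The support of $N$ is $G$-stable, and it is the intersection of $Z$ with the
zero section $X_P \times X_Q$. Hence it maps injectively to $X_P$, and it is
the graph of a $G$-equivariant map $X_P \to X_Q$. So $P$ is contained in a
conjugate of $Q$. As $\dim P = \dim Q$, we have $X_P = X_Q$, and the support
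is the diagonal. By Kashiwara's equivalence, $N$ is given by a flat
connection of rank one on the diagonal. It is trivial, since $X_P$ is simply
connected. Thus $K_g$ is a shift of the unit kernel, and $g$ is the identity
by Theorem 3.3.

For the last assertion, apply this to $gh^{-1}$. Q.E.D.

\begin{Cor}
For every $P \in \cP(L)$, the group $\pi_1(\z^{reg}/W_L)$ embeds in the group
of autoequivalences of $D^b(T^*X_P)$. Its image has trivial intersection with
the subgroup generated by shifts, line bundles and automorphisms of $T^*X_P$.
The action is still faithful on the subcategory of complexes supported on the
zero section.
\end{Cor}

{\em Proof}. The group $W_L$ acts freely on $\z^{reg}$, because the
centralizer of each point is $L$. It acts freely on $\cP(L)$, because
$N_G(L) \cap P = L$. So the elements of $\pi_1(\z^{reg}/W_L)$ are the
morphisms $P \to wP$ of $\cG_L$ with $w \in W_L$, composed after translation
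by $W_L$. We have $X_{wQ} = X_Q$ and $O_{wQ,wQ'} = O_{QQ'}$ for all $Q,Q'$.
Hence $\Phi_{wg} \cong \Phi_g$, and we obtain an action on $D^b(T^*X_P)$. The
zero section is the fibre of the moment map over $0$, so the action preserves
the complexes supported there. All assertions now follow from Theorem 3.5.
Q.E.D.

\begin{Exam}
(1) Let $G = SL_n$, and let $L$ have blocks of sizes $n_1, \dots, n_k$. Then
$\z^{reg}$ is the complement of the braid arrangement, and $W_L$ permutes the
blocks of equal size. So the group of braids on $k$ strands, with colours
$n_1, \dots, n_k$ preserved, acts faithfully on $D^b(T^*X_P)$. This is the
pure braid group if the $n_i$ are pairwise different, and the whole braid
group if they are all equal.

(2) Let $G$ be of type $E_6$ and $L$ of type $D_4$. The arrangement is of type
$A_2$, and $W_L$ is its Weyl group. Thus the braid group on three strands acts
faithfully on the derived category of the $48$-dimensional variety $T^*X_P$.
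\end{Exam}

{\bf Problem}: {\em Determine all relations among the flop functors and the
tensor products with line bundles on the varieties $T^*X_P$, $P \in \cP(L)$.}

Here one expects an affine arrangement to replace the finite one. Our argument
does not apply to it, because Lemma 1.1 depends on the common lower bounds of
(P.1).

\end{document}
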